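\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmcp}{Theorem C'}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On energy and curvature for cyclic $G$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Sagman and To\v{s}i\'c on Coxeter cyclic $G$-Higgs bundles: the reduction to affine Toda equations, the monotonicity of the energy density, and the negativity of the extrinsic curvature in the Hitchin section. The estimates use only integration by parts and the scalar maximum principle. One curvature argument covers all simple Lie groups, so it also settles the types $\mathrm E_7$ and $\mathrm E_8$, which they left open.
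\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed connected Riemann surface, $\cK$ its canonical bundle, and $G$ a connected simple complex Lie group. Fix a maximal compact subgroup $K$, and write $\g$ for the Lie algebra of $G$ and $\nu$ for its Killing form. A stable $G$-Higgs bundle $(P,\phi)$ on $S$ has exactly one reduction $h$ to $K$ that solves Hitchin's equations
\begin{equation}\label{eq:hitchin}
F(\nabla_h)+[\phi,\phi^{*_h}]=0,
\end{equation}
and this reduction determines an equivariant harmonic map $f:\tilde S\to G/K$ \cite{S,BGM}.

Choose a Cartan subgroup $H$ with Lie algebra $\h$, simple roots $\Pi$, and highest root $\delta=\sum_{\alpha\in\Pi}n_\alpha\alpha$. Put $\cZ=\Pi\cup\{-\delta\}$ and $n_{-\delta}=1$. The Coxeter number is $r=\sum_{\alpha\in\cZ}n_\alpha$, and we set $\zeta=e^{2\pi i/r}$. By a Coxeter automorphism we mean a conjugate of the inner automorphism of $\g$ that fixes $\h$ and multiplies each simple root space by $\zeta$.

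\begin{defn}\label{def:cyclic}
We call $(P,\phi)$ Coxeter cyclic if $s^*\phi=\zeta\phi$ for some holomorphic gauge transformation $s$ of finite order that acts on the fibers of $\ad P$ by Coxeter automorphisms.
\end{defn}

These are the bundles studied by Sagman and To\v{s}i\'c in \cite{ST} (see Remark \ref{rem:definition} on the wording). We reprove their Theorems A, B, C and C', keeping their lettering, and extend the last two to all types. No result of \cite{ST} is used.

\subsection{Affine Toda equations}
Call $(P,\phi)$ \emph{diagonal} if $P$ is induced from a holomorphic $H$-bundle $P_H$ and
\[
\phi=\sum_{\alpha\in\cZ}\phi_\alpha,\qquad \phi_\alpha\in H^0(S,L_\alpha\otimes\cK),\qquad L_\alpha=P_H\times_H\g_\alpha .
\]
The relation $\sum n_\alpha\alpha=0$ gives a trivialization $\Theta:\bigotimes L_\alpha^{n_\alpha}\to\mathcal O$. For adjoint $G$, the roots identify $H$ with $\{(t_\alpha)\in(\C^*)^{\cZ}:\prod t_\alpha^{n_\alpha}=1\}$, so diagonal bundles are exactly those presented in \cite{ST} by data $(L_\alpha,\phi_\alpha,\Theta)$. Every Coxeter cyclic bundle becomes diagonal on a finite unramified cover (\S\ref{sec:cyclic}).

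\begin{thma}
Let $(P,\phi)$ be stable and diagonal. Solving \eqref{eq:hitchin} is equivalent to finding Hermitian metrics $\mu_\alpha$ on the $L_\alpha$ such that $\Theta$ carries $\prod\mu_\alpha^{n_\alpha}$ to the standard metric on $\mathcal O$ and
\begin{equation}\label{eq:toda}
F(\mu_\alpha)+\sum_{\beta\in\cZ}\nu(\alpha,\beta)\,\mu_\beta(\phi_\beta\wedge\bar\phi_\beta)=0\qquad\text{for all }\alpha\in\cZ.
\end{equation}
\end{thma}

Our proof follows Baraglia's method for the Hitchin section \cite{B}; see also Collier \cite{C}. In a holomorphic frame, one computation gives both directions.

\subsection{Energy density}
Fix a conformal metric $\mu$ on $S$ and let $e(f)=\operatorname{tr}_\mu f^*\nu$. We say that $(P,\phi)$ is $\C^*$-fixed if it is gauge equivalent to $(P,t\phi)$ for every $t\in\C^*$.

\begin{thmb}
Let $(P,\phi)$ be stable, Coxeter cyclic and not $\C^*$-fixed, and let $f_t$ be the harmonic map of $(P,t\phi)$. If $0<|t|<|t'|$, then $e(f_t)<e(f_{t'})$ wherever $\phi\neq0$.
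\end{thmb}

Dai and Li proved this for $\mathrm{SL}(n,\C)$ with a maximum principle for cooperative systems \cite[Lemma 3.1]{DL2}, and \cite{ST} applies that principle to general $G$. We replace it by one integration over $S$. Some hypothesis such as cyclicity is needed, since Hu \cite{Hu} has found stable counterexamples for $\mathrm{SL}(n,\C)$ for every $n\geq3$.

\subsection{Hitchin representations and extrinsic curvature}
In the curvature statements, $S$ has genus at least $2$. We denote by $K_\nu(f_*T\tilde S)$ the sectional curvature of the symmetric space along the tangent plane of $f$. Dai and Li conjectured that it is negative for Hitchin representations \cite{DL1}.

\begin{thmc}
Let $(P,\phi)$ be a Coxeter cyclic Higgs bundle in the Hitchin section for the split real form of any simple complex Lie group. Then its harmonic map $f$ is an immersion, and $K_\nu(f_*T\tilde S)<0$ everywhere.
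\end{thmc}

The proof in \cite{ST} uses one argument for $\mathrm B_n$ and $\mathrm D_n$, and Dai--Li's principle for diagrams that are paths. It reduces $\mathrm A_n$ and $\mathrm E_6$ to paths by folding along the real structure. The types $\mathrm E_7$ and $\mathrm E_8$ are excluded there, and to our knowledge they are new here.

Our argument rests on a way of ranking the nodes of the extended Dynkin diagram, whose vertex set is $\cZ$.

\begin{defn}\label{def:level}
A \emph{branch node} is a node with at least three neighbours. A \emph{spur} is a simple root whose only neighbour is a branch node. The \emph{level} $\ell(\alpha)$ of a node is its distance from $-\delta$, except that a spur is given the level of its branch node.
\end{defn}

The energy density is a sum of contributions $e_\alpha$, $\alpha\in\cZ$. We show that $e_\alpha/n_\alpha$ increases with the level, by applying the scalar maximum principle to the largest ratio between a lower and a higher node. This gives the following more general statement.

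\begin{thmcp}
Let $(P,\phi)$ be stable and diagonal, with no $\phi_\alpha$ identically zero. Suppose that the divisors $D_\alpha$ of the $\phi_\alpha$ are not all equal, and that
\begin{equation}\label{eq:divisors}
D_\alpha\geq D_\beta\quad\text{whenever}\quad\ell(\alpha)\leq\ell(\beta).
\end{equation}
Then, wherever $\phi\neq0$, the map $f$ is an immersion and $K_\nu(f_*T\tilde S)<0$.
\end{thmcp}

This contains Theorem C' of \cite{ST} (Remark \ref{rem:cprime}). It needs no real structure and no restriction on the type.

\section{Preliminaries}
\subsection{Root systems}\label{sec:roots}
The following facts are standard \cite[Chapter 3]{OV}. Up to scale, $\sum n_\alpha\alpha=0$ is the only linear relation among the elements of $\cZ$. For distinct $\alpha,\beta\in\cZ$, the difference $\alpha-\beta$ is not a root, and $\nu(\alpha,\beta)\leq0$. We write $\alpha\sim\beta$, and call the two nodes neighbours, if $\nu(\alpha,\beta)<0$. The resulting graph is connected.

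Choose $K$ so that $K\cap H$ is a maximal torus of $K$, and let $X\mapsto -X^*$ be the conjugation of $\g$ fixing $\kk=\operatorname{Lie}K$. The roots are real on $\mathfrak a=\h\cap i\kk$, and we let $\alpha^\sharp\in\mathfrak a$ be the $\nu$-dual of $\alpha$. Pick $X_\alpha\in\g_\alpha$ with $\nu(X_\alpha,X_\alpha^*)=1$. Since $X_\alpha^*\in\g_{-\alpha}$,
\begin{equation}\label{eq:brackets}
[X_\alpha,X_\alpha^*]=\alpha^\sharp,\qquad [X_\alpha,X_\beta^*]=0\quad\text{for distinct }\alpha,\beta\in\cZ.
\end{equation}
We normalize $\Theta$ to send the $H$-invariant tensor $\bigotimes X_\alpha^{n_\alpha}$ to $1$.

\subsection{Harmonic maps and Higgs bundles}\label{sec:harmonic}
Take a local coordinate $z$ and a holomorphic trivialization of $P$, and write $\phi=\Phi\,dz$. A reduction to $K$ is then a map $h=\exp\Omega$, for a unique $i\kk$-valued function $\Omega$. A $K$-valued gauge transformation acts on $h$ by conjugation. We have
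\[
F(\nabla_h)=\bar\partial(h^{-1}\partial h),\qquad X^{*_h}=\Ad(h^{-1})X^*,\qquad |X|_h^2=\nu(X,X^{*_h}).
\]
If $h$ solves \eqref{eq:hitchin}, then $df$ is identified with a fixed non-zero multiple of $\phi+\phi^{*_h}$ (see \cite[\S2]{DL1}). In particular, $e(f)$ is a fixed positive multiple of $|\phi|^2_{h,\mu}$.

\section{Cyclic $G$-Higgs bundles and affine Toda equations}
\subsection{Cyclic $G$-Higgs bundles}\label{sec:cyclic}
Let $s$ be as in Definition \ref{def:cyclic}. Elements of a given finite order form finitely many closed conjugacy classes in $G$, so the class of $s$ is constant over $S$. Represent it by $g\in H\cap K$ acting by $\zeta$ on the simple root spaces. Then $g$ acts by $\zeta^k$ on a root space of height $k$, where $0<|k|<r$. Hence the fixed space of $\Ad_g$ is $\h$, and its $\zeta$-eigenspace is $\bigoplus_{\alpha\in\cZ}\g_\alpha$. It follows that the centralizer $Z_G(g)$ has identity component $H$ and permutes $\cZ$.

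A connected component $Q$ of $\{p\in P:s(p)=pg\}$ is a holomorphic reduction of $P$ to a group $N$ with $H\subset N\subset Z_G(g)$. Over the finite unramified cover $\hat S=Q/H$, the $H$-bundle $Q$ makes the pullback of $(P,\phi)$ diagonal. We allow a cover because $Z_G(g)$ can be disconnected, as it is for $\mathrm{PSL}(2,\C)$. Conversely, a diagonal bundle is Coxeter cyclic, with $s$ equal to $g$ in every trivialization of $P_H$.

\begin{lem}\label{lem:nonzero}
If some $\phi_\alpha$ vanishes identically on $\hat S$, then $(P,\phi)$ is $\C^*$-fixed.
\end{lem}
\begin{proof}
The set $J=\{\alpha:\phi_\alpha\not\equiv0\}$ is $N$-invariant, and it is linearly independent because $J\neq\cZ$. So the span of $\{\alpha^\sharp:\alpha\in J\}$ contains a unique $\xi$ with $\alpha(\xi)=1$ for all $\alpha\in J$, and $N$ fixes $\xi$. For $\tau\in\C$, the element $\exp(\tau\xi)$ therefore defines a holomorphic gauge transformation of $P$, which multiplies $\phi$ by $e^\tau$.
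\end{proof}

\begin{remark}\label{rem:definition}
The definition in \cite{ST} asks only that $s$ have order $r$, and the proofs there take it to be a Coxeter automorphism in our sense. The literal reading adds only $\C^*$-fixed bundles, so it does not affect the theorems.

Indeed, by \cite[Chapter 3, Theorem 3.11]{OV}, we may assume that $g\in H$ acts on $\g_\alpha$ by $\zeta^{p_\alpha}$, with integers $p_\alpha\geq0$ such that $\sum_{\cZ}n_\alpha p_\alpha=r$. If these are not all $1$, then some $p_\gamma\geq2$. Define $\xi\in\h$ by $\alpha(\xi)=p_\alpha$ for $\alpha\in\cZ\setminus\{\gamma\}$. Every root can be written as $\sum_\cZ k_\alpha\alpha$ with integers $0\leq k_\alpha\leq n_\alpha$. Roots in the $\zeta$-eigenspace have $\sum k_\alpha p_\alpha=1$, and roots in the fixed space have, up to sign, $\sum k_\alpha p_\alpha=0$. In both cases $k_\gamma=0$, so $\ad\xi$ is $1$ on the first space and $0$ on the second. The $Z_G(g)$-orbit of $\xi$ is thus finite, and its average rescales $\phi$ as in Lemma \ref{lem:nonzero}.
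\end{remark}

\subsection{Hitchin's equations}
A solution of \eqref{eq:hitchin} for $\phi$ is also a solution for $\zeta\phi$. By uniqueness, the solution for a stable Coxeter cyclic bundle is therefore $s$-invariant. Theorem A now follows from the next proposition, which assumes no stability and so also applies on $\hat S$.

\begin{prop}\label{prop:toda}
For a diagonal bundle, the $s$-invariant reductions to $K$ correspond bijectively to the families $(\mu_\alpha)$ with $\prod\mu_\alpha^{n_\alpha}=1$ under $\Theta$. This correspondence turns \eqref{eq:hitchin} into \eqref{eq:toda}.
\end{prop}
\begin{proof}
Trivialize $P_H$ holomorphically and write $\Phi=\sum a_\alpha X_\alpha$. The reduction $h=\exp\Omega$ is $s$-invariant exactly when $\Ad_g\Omega=\Omega$, that is, when $\Omega$ is $\mathfrak a$-valued. In that case $X_\alpha^{*_h}=e^{\alpha(\Omega)}X_\alpha^*$, so $h$ induces on $L_\alpha$ the metric $\mu_\alpha=e^{\alpha(\Omega)}$. The map $\Omega\mapsto(\alpha(\Omega))_\alpha$ is an isomorphism from $\mathfrak a$ onto $\{u\in\R^\cZ:\sum n_\alpha u_\alpha=0\}$. This gives the bijection locally, and hence globally. By \eqref{eq:brackets},
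\begin{equation}\label{eq:terms}
F(\nabla_h)=\bar\partial\partial\Omega,\qquad
[\phi,\phi^{*_h}]=\sum_{\beta\in\cZ}|a_\beta|^2e^{\beta(\Omega)}\beta^\sharp\,dz\wedge d\bar z .
\end{equation}
Both forms are $\h$-valued, so their sum vanishes if and only if every $\alpha\in\cZ$ annihilates it. That condition is \eqref{eq:toda}.
\end{proof}

\subsection{The Hitchin section}\label{sec:section}
The symmetric space depends only on the Lie algebra, so here we may take $G$ adjoint. We use the following description from \cite[\S\S5--7]{Hi}. The bundles in the section are stable, and they are induced from the $H$-bundle with $L_\alpha=\cK^{-1}$ for $\alpha\in\Pi$. Their Higgs fields are $\tilde e+\sum_{i=1}^l q_iY_i$. Here $\tilde e$ is a combination of the $X_\alpha$, $\alpha\in\Pi$, with non-zero constant coefficients, and the $Y_i$ are fixed vectors with $Y_l\in\g_{-\delta}$. The differential $q_i$ is the value on $\phi$ of an invariant polynomial of degree $m_i$, where $m_l=r$ and $0<m_i<r$ for $i<l$. The harmonic map lies in a totally geodesic copy of the symmetric space of the split form, so its curvature can be computed in $G/K$.

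If $\phi$ is gauge equivalent to $\zeta\phi$, then $q_i=\zeta^{m_i}q_i$, and so $q_i=0$ for $i<l$. A Coxeter cyclic bundle in the section is thus diagonal, with $\phi_\alpha$ nowhere zero for $\alpha\in\Pi$ and $\phi_{-\delta}\in H^0(S,\cK^r)$.

\section{Elliptic systems}
\subsection{The Bochner--Toda system}
Let $h$ be an $s$-invariant solution for a diagonal bundle. Write $\mu=\mu(z)|dz|^2$, with Laplacian $\Delta=4\mu(z)^{-1}\partial_z\partial_{\bar z}$ and curvature $K_\mu=-\frac12\Delta\log\mu(z)$. Define functions on the surface by
\[
e_\alpha=\mu(z)^{-1}|a_\alpha|^2e^{\alpha(\Omega)},\qquad x_\alpha=e_\alpha/n_\alpha .
\]
Distinct root spaces are $h$-orthogonal, so $|\phi|^2_{h,\mu}=\sum n_\alpha x_\alpha$. By \eqref{eq:terms}, Hitchin's equations read $\Delta\Omega=4\sum e_\beta\beta^\sharp$. Away from the zeros of $\phi_\alpha$, this gives
\[
\Delta\log x_\alpha=2K_\mu+4\sum_{\beta\in\cZ}n_\beta\nu(\alpha,\beta)x_\beta .
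\]
Since $\sum_\beta n_\beta\nu(\alpha,\beta)=0$, we can rewrite it as
\begin{equation}\label{eq:BT}
\Delta\log x_\alpha=2K_\mu+\sum_{\beta\sim\alpha}c_{\alpha\beta}(x_\alpha-x_\beta),\qquad c_{\alpha\beta}=-4n_\beta\nu(\alpha,\beta)>0.
\end{equation}
Note that $n_\alpha c_{\alpha\beta}=n_\beta c_{\beta\alpha}$.

By a \emph{solution} of \eqref{eq:BT} we mean a family $(x_\alpha)$ satisfying it away from the zeros, in which each $x_\alpha$ is locally $|a|^2$ times a positive smooth function, with $a\not\equiv0$ holomorphic. The zeros of $a$ define the divisor $D_\alpha$ of $x_\alpha$. A quotient of two such functions extends smoothly to $S$ if the divisor of the numerator is at least that of the denominator. It is positive if the two divisors agree.

\subsection{The maximum principle}\label{sec:mp}
We use Hopf's theorem in the following form \cite[Theorem 3.5]{GT}. Let $v\leq0$ be smooth on a connected surface, and suppose that $\Delta v\geq bv$ for a continuous function $b\geq0$. Then either $v<0$ everywhere or $v\equiv0$.

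\section{Monotonicity theorem}
Theorem B follows from a comparison between two solutions. The idea of summing the equations over a subset of the indices comes from \cite{DL2}. We let the subset vary with the point and integrate, as in the $L^1$ method of Brezis and Strauss \cite{BS}.

\begin{lem}\label{lem:compare}
Let $(x_\alpha)$ and $(y_\alpha)$ be solutions of \eqref{eq:BT} with the same divisors, and set $u_\alpha=\log(x_\alpha/y_\alpha)$. If $\sum n_\alpha u_\alpha\leq0$, then either every $u_\alpha$ is negative everywhere, or every $u_\alpha$ vanishes identically.
\end{lem}
\begin{proof}
Put $d_\alpha=x_\alpha-y_\alpha=y_\alpha(e^{u_\alpha}-1)$. By continuity, on all of $S$,
\begin{equation}\label{eq:difference}
\Delta u_\alpha=\sum_{\beta\sim\alpha}c_{\alpha\beta}(d_\alpha-d_\beta).
\end{equation}
Any smooth function $u$ on $S$ satisfies $\int_{\{u>0\}}\Delta u\leq0$. To see this, take a smooth non-decreasing $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $k\to\infty$ in $\int\chi(ku)\Delta u=-k\int\chi'(ku)|\nabla u|^2\leq0$.

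For $p\in S$, let $I(p)=\{\alpha:u_\alpha(p)>0\}$. By hypothesis, $I(p)\neq\cZ$. Edges with both ends in $I(p)$ cancel in the sum below, so
\[
0\geq\sum_\alpha n_\alpha\int_{\{u_\alpha>0\}}\Delta u_\alpha
=\int_S\ \sum_{\substack{\alpha\in I(p),\ \beta\notin I(p)\\ \alpha\sim\beta}}n_\alpha c_{\alpha\beta}(d_\alpha-d_\beta).
\]
Each term on the right has $d_\alpha\geq0\geq d_\beta$. The diagram is connected, so the integrand is positive on the open set $\{p:I(p)\neq\emptyset\}$, apart from the finitely many zeros of the $y_\alpha$. This open set must be empty, so $u_\alpha\leq0$ for all $\alpha$.

Now $d_\beta\leq0$ and $d_\alpha\geq y_\alpha u_\alpha$, so \eqref{eq:difference} gives $\Delta u_\alpha\geq(\sum_{\beta\sim\alpha} c_{\alpha\beta})y_\alpha u_\alpha$. By \S\ref{sec:mp}, either $u_\alpha<0$ or $u_\alpha\equiv0$. In the second case \eqref{eq:difference} forces $u_\beta\equiv0$ for every neighbour $\beta$ of $\alpha$, and hence for every node.
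\end{proof}

\begin{proof}[Proof of Theorem B]
The solutions of \eqref{eq:hitchin} for $t\phi$ and $t'\phi$ are $s$-invariant. Pull them back to $\hat S$. By Lemma \ref{lem:nonzero}, they give solutions $(x_\alpha)$ and $(y_\alpha)$ of \eqref{eq:BT} with the same divisors. Both families of metrics satisfy $\prod\mu_\alpha^{n_\alpha}=1$, so
\[
\sum n_\alpha\log(x_\alpha/y_\alpha)=2r\log|t/t'|<0.
\]
Lemma \ref{lem:compare} gives $x_\alpha/y_\alpha<1$ for all $\alpha$. Hence $\sum n_\alpha x_\alpha<\sum n_\alpha y_\alpha$ wherever $\phi\neq0$.
\end{proof}

\section{Extrinsic curvature}
\subsection{Curvature}\label{sec:criterion}
Up to a common factor, $df$ sends the two coordinate vectors to $A=\Phi+\Phi^{*_h}$ and $B=i(\Phi-\Phi^{*_h})$. The curvature tensor of $G/K$ is $R(A,B)=-\ad[A,B]$. If $[A,B]\neq0$, then $A$ and $B$ are independent, and the curvature of their plane is a negative multiple of $|[A,B]|^2$. By \eqref{eq:terms},
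\[
[A,B]=-2i[\Phi,\Phi^{*_h}]=-2i\,\mu(z)\sum_{\alpha\in\cZ}n_\alpha x_\alpha\alpha^\sharp .
\]
By \S\ref{sec:roots}, this vanishes only if all the $x_\alpha$ agree. Thus \emph{$f$ is an immersion with $K_\nu(f_*T\tilde S)<0$ at every point where the $x_\alpha$ are not all equal}.

\subsection{Previous results}
This criterion appears in \cite[\S6.1]{ST}. The strategy of ordering the energies by estimating their ratios is due to Dai and Li \cite{DL1,DL2}; see also \cite[\S4]{LM}. For paths it is carried out in \cite[\S6.4]{ST}, through a system for the ratios of consecutive nodes. For $\mathrm B_n$ and $\mathrm D_n$, Sagman and To\v{s}i\'c subtract the equations of two leaves, so that their common neighbour cancels \cite[\S6.3]{ST}.

We use their cancellation at every branch node. The new step is to compare all pairs of nodes on different levels at once, while never comparing a spur with its branch node.

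\subsection{Levels}
Table \ref{table} lists the nodes of each extended diagram by level.

\begin{table}[ht]
\begin{tabular}{l|l}
Type & Nodes, in order of increasing level\\ \hline
$\mathrm A_n$ & $0\mid 1,n\mid 2,n-1\mid\cdots$\\
$\mathrm B_3$ & $0\mid 2,(1),(3)$\\
$\mathrm B_n$, $n\geq4$ & $0\mid 2,(1)\mid 3\mid\cdots\mid n$\\
$\mathrm C_n$, $n\geq2$ & $0\mid 1\mid\cdots\mid n$\\
$\mathrm D_4$ & $0\mid 2,(1),(3),(4)$\\
$\mathrm D_n$, $n\geq5$ & $0\mid 2,(1)\mid\cdots\mid n-2,(n-1),(n)$\\
$\mathrm E_6$ & $0\mid 2\mid 4\mid 3,5\mid 1,6$\\
$\mathrm E_7$ & $0\mid 1\mid 3\mid 4,(2)\mid 5\mid 6\mid 7$\\
$\mathrm E_8$ & $0\mid 8\mid 7\mid 6\mid 5\mid 4,(2)\mid 3\mid 1$\\
$\mathrm F_4$ & $0\mid 1\mid 2\mid 3\mid 4$\\
$\mathrm G_2$ & $0\mid 2\mid 1$
\end{tabular}
\medskip
\caption{Bourbaki numbering, with $0=-\delta$ and spurs in parentheses.}\label{table}
\end{table}

We need only three properties, all visible in the diagrams.
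\begin{itemize}
\item[(a)] The levels of two neighbours differ by at most one. If they differ, neither node is a spur.
\item[(b)] Two distinct non-spurs on the same level are exchanged by a diagram automorphism fixing $-\delta$. Such pairs occur only for $\mathrm A_n$ and $\mathrm E_6$, which have no spurs.
\item[(c)] Every branch node $\gamma$ is a long root. Hence $2\nu(\alpha,\gamma)=-\nu(\gamma,\gamma)$ for all $\alpha\sim\gamma$, and $c_{\alpha\gamma}$ is the same for all these $\alpha$.
\end{itemize}

\subsection{Theorems C and C'}
Both theorems follow from one lemma.

\begin{lem}\label{lem:order}
Let $(x_\alpha)$ be a solution of \eqref{eq:BT} whose divisors satisfy \eqref{eq:divisors}, and let $\ell(\alpha)<\ell(\beta)$. Then $x_\alpha/x_\beta\leq1$ on $S$. The inequality is strict everywhere if $D_\alpha\neq D_\beta$.
\end{lem}

\begin{proof}
Let $\sigma$ be a diagram automorphism fixing $-\delta$. It preserves $\nu$, the $n_\alpha$ and the levels. So $(x_{\sigma\alpha})$ is a solution with the same divisors as $(x_\alpha)$, and $\sum n_\alpha\log(x_\alpha/x_{\sigma\alpha})=0$. By Lemma \ref{lem:compare}, $x_{\sigma\alpha}\equiv x_\alpha$. In view of (b), non-spurs on the same level carry the same function.

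By \eqref{eq:divisors}, the ratios in the statement are smooth on $S$. Let $M$ be the least number $\geq1$ such that
\[
x_\alpha\leq Mx_\beta\quad\text{on $S$ whenever }\ell(\alpha)<\ell(\beta).
\]
Fix such a pair $\alpha,\beta$. Call a node \emph{shared} if it is a branch node adjacent to both. Subtracting two equations of \eqref{eq:BT} and using (c), we get
\begin{equation}\label{eq:ratio}
\Delta\log\frac{x_\alpha}{x_\beta}
=\sum_{\gamma\text{ shared}}c_{\alpha\gamma}(x_\alpha-x_\beta)
+\sum_{\substack{\gamma\sim\alpha\\ \text{not shared}}}c_{\alpha\gamma}(x_\alpha-x_\gamma)
+\sum_{\substack{\gamma\sim\beta\\ \text{not shared}}}c_{\beta\gamma}(x_\gamma-x_\beta).
\end{equation}
By continuity this holds on the connected surface $S'=S\setminus\operatorname{supp}(D_\alpha-D_\beta)$. We claim that
\begin{equation}\label{eq:claim}
\begin{aligned}
&\ell(\gamma)<\ell(\beta)\ \text{ or }\ x_\gamma\equiv x_\beta&&\text{for $\gamma$ in the second sum},\\
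&\ell(\gamma)>\ell(\alpha)\ \text{ or }\ x_\gamma\equiv x_\alpha&&\text{for $\gamma$ in the third sum}.
\end{aligned}
\end{equation}
Suppose that $\gamma$ is in the second sum and $\ell(\gamma)\geq\ell(\beta)$. By (a), $\gamma$ is a non-spur on the level of $\beta$. If $\beta$ were a spur, then by (b) $\gamma$ would be its branch node, and would be shared. So $\beta$ is a non-spur too, and $x_\gamma\equiv x_\beta$. The second line is proved in the same way, exchanging $\alpha$ with $\beta$ and reversing the inequalities.

By \eqref{eq:claim}, $x_\gamma\leq Mx_\beta$ in the second sum and $x_\gamma\geq x_\alpha/M$ in the third. Put $w=x_\alpha-Mx_\beta\leq0$. Since $M\geq1$, the differences in the three sums satisfy, respectively,
\begin{equation}\label{eq:bounds}
x_\alpha-x_\beta\geq w,\qquad x_\alpha-x_\gamma\geq w,\qquad x_\gamma-x_\beta\geq w/M\geq w.
\end{equation}
Let $C$ be the sum of the coefficients in \eqref{eq:ratio}, and let $v=\log\bigl(x_\alpha/(Mx_\beta)\bigr)\leq0$. On $S'$,
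\[
\Delta v\geq Cw=CMx_\beta(e^v-1)\geq CMx_\beta\,v .
\]
The ratio $x_\alpha/x_\beta$ vanishes off $S'$. So \S\ref{sec:mp} shows that
\begin{equation}\label{eq:dichotomy}
\text{either }x_\alpha/x_\beta<M\text{ on all of }S,\quad\text{or }x_\alpha\equiv Mx_\beta .
\end{equation}
The second alternative forces $D_\alpha=D_\beta$. It therefore remains only to show that $M=1$.

Suppose that $M>1$. By compactness some ratio attains $M$, and by \eqref{eq:dichotomy} there is a pair with $\ell(\alpha)<\ell(\beta)$ and $x_\alpha\equiv Mx_\beta$. Choose such a pair with $\alpha$ and $\beta$ as close as possible in the diagram. Both $w$ and the left side of \eqref{eq:ratio} vanish, so by \eqref{eq:bounds} every term on the right of \eqref{eq:ratio} vanishes identically. Since $x_\alpha\not\equiv x_\beta$, no node is shared. Let $\gamma$ be the neighbour of $\alpha$ on a shortest path to $\beta$. Then
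\[
x_\gamma\equiv x_\alpha\equiv Mx_\beta\not\equiv x_\beta,
\]
so $\ell(\gamma)<\ell(\beta)$ by \eqref{eq:claim}. Thus $\gamma,\beta$ is a closer pair, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C']
Choose $\beta$ with $D_\beta\neq D_{-\delta}$. Since $-\delta$ is the only node of level $0$, Lemma \ref{lem:order} gives $x_{-\delta}/x_\beta<1$ everywhere. So the $x_\alpha$ can all agree at a point only if they all vanish there, that is, only at a zero of $\phi$. Now apply \S\ref{sec:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By \S\ref{sec:section}, $D_\alpha=0$ for $\alpha\in\Pi$, and in particular $\phi$ has no zeros. If $\phi_{-\delta}\not\equiv0$, then $D_{-\delta}$ has degree $r\deg\cK>0$, and Theorem C' applies. If $\phi_{-\delta}\equiv0$, then $x_{-\delta}=0<x_\alpha$ for $\alpha\in\Pi$, and \S\ref{sec:criterion} applies directly.
\end{proof}

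\begin{remark}\label{rem:cprime}
Theorem C' of \cite{ST} concerns the types $\mathrm A_n$, $\mathrm C_n$, $\mathrm E_6$, $\mathrm F_4$ and $\mathrm G_2$. These have no spurs, so the level is the distance from $-\delta$. The bundle there is not $\C^*$-fixed, so no $\phi_\alpha$ vanishes identically, by Lemma \ref{lem:nonzero}. For $\mathrm A_n$ and $\mathrm E_6$, the assumed real structure identifies the sections on each level, so that level $j$ has a single divisor $D_j$. The hypothesis there is $D_0>D_1\geq\dots\geq D_m=0$, where $m$ is the top level. This implies \eqref{eq:divisors} and shows that $\phi$ has no zeros. The divisors are not all equal, because $\sum n_\alpha\deg D_\alpha=r\deg\cK>0$. Our Theorem C' therefore gives negative curvature at every point.
\end{remark}

\end{document}
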